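\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Koszul Property and Poincar\'e Series\\ of Matrix Bialgebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum planes and the matrix bialgebra of a Hecke operator with parameter $q\ne0,-1$ over an arbitrary field. These algebras are Koszul for every such operator if and only if $(q^2+1)(q^2-q+1)\neq0$. Under the same condition the Poincar\'e series of the bialgebra is determined by that of a quantum plane, and its comodules form the same braided category as those of a standard quantum matrix superalgebra.
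\end{abstract}

A Hecke operator $R$ on a vector space $V$ gives rise to three quadratic algebras: the quantum planes $S$ and $\Lambda$ \cite{Gu}, and the matrix bialgebra $E$ which coacts on them \cite{FRT,Man}. Phung Ho Hai \cite{H1} proved that all three are Koszul if the ground field has characteristic zero and no $q$-integer vanishes. For transcendental $q$ he also expressed the Poincar\'e series of $E$ through that of $S$. These series were later shown to be rational \cite{Da,H2}, and the comodule category of the Hopf envelope of $E$ was determined in \cite{H4}. All this rests on the semisimplicity of the Hecke algebras.

Skryabin \cite{Sk1,Sk2} extended the Koszul property and the formulas for the Poincar\'e series to any field and any $q$, under an assumption on $R$ called the \emph{1-dimensional source condition}. It requires each $V^{\ot r}$ to be a direct summand of a sum of modules induced from one-dimensional modules of parabolic subalgebras. He gave an operator with $q^2=-1$ which violates the condition, and asked whether it holds for all closed Hecke operators.

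Here we remove that assumption, in every characteristic. Let $q\ne0,-1$ and suppose that
\begin{equation}\label{star}
(q^2+1)(q^2-q+1)\neq0.\tag{$*$}
\end{equation}
We show that for every Hecke operator, closed or not, the tensor powers of $V$ have the same indecomposable summands as those of a standard operator of type $GL(m|n)$ (Theorem \ref{structure}). So the source condition holds, the algebras $S,\Lambda,E$ are Koszul (Theorem \ref{koszul}), and Hai's formula is valid (Theorem \ref{poincare}). This covers, for instance, all involutive solutions of the Yang--Baxter equation in odd characteristic. Whenever \eqref{star} fails, we give an operator for which none of the three algebras is Koszul. The hypothesis $q\ne-1$ makes $R$ diagonalizable, as it is in \cite{H1}. Non-diagonalizable operators, which have $q=-1$, are not settled here.

Several ideas come from earlier work. Positivity of multiplicities was used in \cite{Da,H2}. For unitary operators, Lechner \cite{Le} combined positivity with rationality and met the same exceptional values of $q$. The simple Specht module of Section \ref{s:specht} plays the part that Steinberg modules play as splitting objects in \cite{BEO}. The passage from modules to the Koszul property follows \cite{H1}.

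\section{Quadratic algebras and Hecke algebras}

\subsection{Quadratic algebras}

Our assertions are not affected by extending the ground field $k$, so we take it algebraically closed. Modules are finite dimensional. We write $\add M$ for the class of direct summands of finite sums of copies of $M$, and $P_A(t)=\sum\dim A_r\,t^r$ for the Poincar\'e series of a graded algebra $A$.

Let $A=T(W)/(I)$ with $I\subset W\ot W$. By Backelin's criterion, $A$ is Koszul if and only if for each $r$ the subspaces $W^{\ot i-1}\ot I\ot W^{\ot r-i-1}$ generate a distributive lattice. A direct sum of collections of subspaces is distributive if and only if each summand is. If $A$ is Koszul, so is its quadratic dual $A^!$, and $P_A(t)P_{A^!}(-t)=1$. An algebra with a PBW basis is Koszul, by Priddy's theorem. See \cite{PP} for these facts.

\subsection{Matrix bialgebras}\label{s:bialg}

Fix $q\in k$, $q\neq0,-1$. A Hecke operator on a space $V$ of dimension $d>0$ is an operator $R$ on $V\ot V$ with $R_1R_2R_1=R_2R_1R_2$ and $(R+1)(R-q)=0$. It makes $V^{\ot r}$ a left module over the Hecke algebra $\HH_r$, whose generator $T_i$ acts as $R_i$.

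Let $R'$ be a second Hecke operator, on $V'$, with the same $q$. As in \cite{H3}, let $E(V',V)$ be the quadratic algebra on $V'^*\ot V$ with relations $\im(R'^*\ot1-1\ot R)$. Thus
\[
E(V',V)_r=V'^{*\ot r}\ot_{\HH_r}V^{\ot r}=\Hom_{\HH_r}(V^{\ot r},V'^{\ot r})^*.
\]
The matrix bialgebra is $E=E(V)=E(V,V)$. The quantum planes $S$ and $\Lambda$ are obtained from $V'=k$ with $R'=q$ and $R'=-1$. In degree $r$, the $i$-th subspace in Backelin's criterion is spanned by the elements $\varphi T_i\ot v-\varphi\ot T_iv$. So the collection of these subspaces depends additively on each of the modules $V^{\ot r}$ and $V'^{\ot r}$.

\subsection{Standard operators}

Let $U=U_{m|n}$ have the basis $u_1,\dots,u_{m+n}$. Put $\va_i=q$ for $i\le m$ and $\va_i=-1$ for $i>m$. The standard operator is given by $R(u_i\ot u_i)=\va_iu_i\ot u_i$ and, for $i<j$,
\begin{equation}\label{standard}
R(u_i\ot u_j)=u_j\ot u_i,\qquad R(u_j\ot u_i)=q\,u_i\ot u_j+(q-1)\,u_j\ot u_i .
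\end{equation}
The module $U^{\ot r}$ is the sum of its weight spaces $M^\gamma$, where $\gamma\in\mathbb N^{m+n}$ and $|\gamma|=r$. Each $M^\gamma$ is induced from the one-dimensional module of the parabolic subalgebra $\HH_\gamma$ on which the $i$-th block acts through $\va_i$. Induction from a parabolic subalgebra agrees with coinduction, so the Mackey formula \cite{DJ} gives
\begin{equation}\label{mackey}
\Ext^i_{\HH_r}(M^\gamma,M^\delta)=\bigoplus_w\Ext^i_{\HH_{(w)}}(k_w,k'_w).
\end{equation}
Here $w$ runs over the double cosets, $\HH_{(w)}$ is a parabolic subalgebra, and $k_w,k'_w$ are one-dimensional. The $w$-component of a class is obtained by restricting it to $\HH_{(w)}$ and composing with homomorphisms $k_w\to M^\gamma$ and $M^\delta\to k'_w$.

\begin{lem}\label{ext}
Let $r\geq 3$. An extension between two modules of $\add U^{\ot r}$ splits if it splits over $\HH_3$.
\end{lem}

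\begin{proof}
The subalgebras $\langle T_i,T_{i+1}\rangle$ are all conjugate. By \eqref{mackey} it is enough to split a two-dimensional extension, over a parabolic subalgebra, which splits over each $\langle T_i,T_{i+1}\rangle$ contained in that subalgebra. Each $T_i$ is diagonalizable. So it is either scalar or has a unique eigenline complementary to the submodule. The lines of $T_i$ and $T_j$ coincide if $|i-j|>1$, since the operators commute, and if $|i-j|=1$, by hypothesis. The common line splits the extension.
\end{proof}

Put $A_N=\End_{\HH_N}(U^{\ot N})=E(U)_N^*$.

\begin{lem}\label{pbw}
The algebra $E(U)$ is Koszul. For $r\le N$, the products $(1\ot v)g$ with $v\in\End U^{\ot r}$ and $g\in A_N$ span $A_{N-r}\ot\End U^{\ot r}$.
\end{lem}

\begin{proof}
The matrix coefficients $t_{ai}$ generate $E(U)$. They satisfy $t_{ai}^2=0$ if $\va_a\ne\va_i$, and, for $a<b$ and $i<j$,
\begin{align*}
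t_{aj}t_{ai}&=\va_at_{ai}t_{aj},& q\,t_{bi}t_{ai}&=\va_it_{ai}t_{bi},\\
q\,t_{bi}t_{aj}&=t_{aj}t_{bi},& t_{bj}t_{ai}&=t_{ai}t_{bj}+(q-1)t_{bi}t_{aj}.
\end{align*}
So $E(U)$ is spanned by the lexicographically ordered monomials in which $t_{ai}$ occurs at most once when $\va_a\neq\va_i$. By \eqref{mackey} with $i=0$, their number in degree $N$ is $\dim A_N$. They therefore form a PBW basis, and $E(U)$ is Koszul.

By iteration, it suffices to prove the second assertion for $r=1$. In dual form it says that if $v_j\in E(U)_{N-1}$ and $\sum_jv_jt_{bj}=0$ for all $b$, then all $v_j$ vanish. Filter $E(U)$ by giving $t_{ai}$ the weight $-(a-i)^2$. The last term of the last relation has smaller weight than the other two. Hence the $t_{bb}$ are not zero divisors in the associated graded algebra. If $v_b\neq0$ has the largest weight among the $v_j$, then $v_bt_{bb}$ gives a nonzero leading term of $\sum_jv_jt_{bj}$.
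\end{proof}

Let $c\in\HH_{2r}$ be the element $T_w$ of the permutation which interchanges two blocks of length $r$. Conjugation by $c$ interchanges the two factors of $\HH_r\ot\HH_r$.

\begin{lem}\label{closed}
The map $\Theta(\eta)=\tr_1\bigl(c\,(\eta\ot1)\bigr)$ on $\End U^{\ot r}$ is injective. Here $\tr_1$ is the partial trace over the first factor of $U^{\ot r}\ot U^{\ot r}$.
\end{lem}

\begin{proof}
By \eqref{standard}, a strand of the first block either keeps its letter at a crossing, with a nonzero coefficient, or receives a smaller one. Let $|I|$ be the sum of the entries of a multi-index $I$. Then $c(u_I\ot u_J)$ is a nonzero multiple of $u_J\ot u_I$ plus terms $u_{J'}\ot u_{I'}$ with $|I'|<|I|$. So $\Theta$ is triangular on the matrix units, with nonzero diagonal.
\end{proof}

\subsection{Hecke algebras at roots of unity}

Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. If there is none, we put $e=\infty$, and then all $\HH_r$ are semisimple. Since $q\ne-1$ we have $e\ge3$. Condition \eqref{star} fails exactly when $e=4$, or $e=6$, or $e=3$ and $\operatorname{char}k=2$. Let $\ell$ be the characteristic of $k$ if this is positive, and $\ell=3$ otherwise.

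Assume $e<\infty$. We write $S^\mu$ for the Specht modules, $S^{(r)}$ being trivial, and $D^\nu$ for the simple modules, where $\nu$ is $e$-regular. The node $(i,j)$ has residue $j-i$ modulo $e$. We use the following facts; see \cite{Mat,Kl} where no other source is given.

\begin{enumerate}
\item[(H1)] We have $[S^\nu:D^\nu]=1$, and $[S^\mu:D^\nu]=0$ unless $\mu\trianglelefteq\nu$. The automorphism $T_i\mapsto q-1-T_i$ takes the class of $S^\mu$ to that of $S^{\mu'}$. Blocks are labelled by $e$-cores, or equivalently by residue contents. The Specht module of a core is simple and projective.

\item[(H2)] The Jucys--Murphy elements define idempotents $1_{\mathbf i}$, $\mathbf i\in(\mathbb Z/e)^r$. The dimension of $1_{\mathbf i}S^\mu$ is the number of standard $\mu$-tableaux with residue sequence $\mathbf i$. The $s$-th ladder consists of the nodes with $i+(e-1)(j-1)=s$. If $\mathbf i$ is obtained by filling an $e$-regular $\nu$ ladder by ladder, then $\mathbf i$ occurs in $S^\nu$, and it occurs in $S^\mu$ only for $\mu\trianglelefteq\nu$ \cite{LLT}. Hence $1_{\mathbf i}D^\nu\neq0$.

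\item[(H3)] For a projective module $P$ let $\ch P=\sum_\mu\dim\Hom(P,S^\mu)\,s_\mu$. This takes induction products to products of symmetric functions. The characters of the projective covers $P^\nu$ form a basis of $\Omega=\mathbb Q[p_j: e\nmid j]$, where the $p_j$ are the power sums \cite{LLT}. The operator $F_i$ which adds a node of residue $i$ to a Schur function takes projective characters to projective characters, and $\sum F_i$ is multiplication by $p_1$.

\item[(H4)] Put $v(h)=0$ if $e\nmid h$. Otherwise put $v(h)=1$ in characteristic zero and $v(h)=1+v_\ell(h/e)$ in characteristic $\ell$. Suppose that for each node of $\la$ whose hook length is divisible by $e$, the function $v(\text{hook length})$ is constant on its row or on its column. Then $S^\la$ is simple \cite{Fa,JLM}.

\item[(H5)] Cut $\mu$ and $\nu$ after the $m$-th row into upper parts $\mu^+,\nu^+$ and lower parts $\mu^-,\nu^-$. If $|\mu^+|=|\nu^+|$, then $[S^\mu:D^\nu]=[S^{\mu^+}:D^{\nu^+}]\,[S^{\mu^-}:D^{\nu^-}]$ \cite[\S4.2]{Do}.

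\item[(H6)] Let $\alpha$ have $m$ rows, with $\alpha_i-\alpha_{i+1}=e\ell^a-1$ for $i<m$. Then $[S^\mu:D^\alpha]=0$ for every $\mu\neq\alpha$ with at most $m$ rows. Indeed, this number is the multiplicity of $\nabla(\mu)$ in the tilting module $T(\alpha)$ of quantum $GL_m$, and the Steinberg module $\nabla(\alpha)$ is simple, so that $T(\alpha)=\nabla(\alpha)$ \cite[\S\S3.2, 4.2]{Do}.
\end{enumerate}

We lift idempotents to the Hecke algebra over $\OO=k[[h]]$ with parameter $q+h$. Over the fraction field $K$ this algebra is split semisimple, with simple modules $S^\mu_K$. An idempotent has the same rank on $S^\mu$ as its lift has on $S_K^\mu$.

Given $m$ and $n$, a \emph{hook partition} is one with $\mu_{m+1}\le n$. By Pieri's rule, the constituents of $U_K^{\ot r}$ are the $S^\mu_K$ with $\mu$ a hook partition. For $x\in\mathbb C^m$ and $y\in\mathbb C^n$ let $s_\mu(x|y)$ be the value of $s_\mu$ under $p_j\mapsto\sum x_i^j-\sum(-y_i)^j$. It vanishes unless $\mu$ is a hook partition. If moreover $\mu$ contains the $m\times n$ rectangle, then \cite[I.3, Ex.~23]{Mac}
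\begin{equation}\label{factor}
s_\mu(x|y)=s_{(\mu_1-n,\dots,\mu_m-n)}(x)\;s_{(\mu'_1-m,\dots,\mu'_n-m)}(y)\prod_{i,j}(x_i+y_j).
\end{equation}

\section{Matrix bialgebras without semisimplicity}

In \ref{s:factors} we show that $V^{\ot r}$ has only composition factors which occur for a standard operator. In \ref{s:specht} we find among them a simple Specht module, which is used in \ref{s:restr} to control the restrictions of simple modules. The modules $V^{\ot r}$ themselves are described in \ref{s:powers}. Throughout these four subsections we assume \eqref{star} and $e<\infty$. The Koszul property and the Poincar\'e series are deduced in \ref{s:koszul} and \ref{s:poincare}.

\subsection{Composition factors of the tensor powers}\label{s:factors}

\begin{pro}\label{character}
There are complex numbers $x_1,\dots,x_m,y_1,\dots,y_n$ with positive real parts such that, for all $r$ and all simple $\HH_r$-modules $D$,
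\[
[V^{\ot r}:D]=\sum_\mu s_\mu(x|y)\,[S^\mu:D].
\]
No quotient $x_i/x_j\ne1$ or $y_i/y_j\neq1$ is a root of unity of order dividing $e\ell^a$, for any $a$.
\end{pro}

\begin{proof}
Define $\chi:\Omega\to\mathbb Q$ by $\chi(\ch P)=\dim\Hom(P,V^{\ot r})$. By (H3) and Frobenius reciprocity, $\chi$ is a ring homomorphism. It is nonnegative on projective characters, and $\chi(p_1)=d$.

\emph{Step 1: $\chi$ is an evaluation.} Let $\kappa$ be the union of the first $s$ ladders. Its columns have lengths $s,\,s-(e-1),\,s-2(e-1),\dots$, so it is an $e$-core. Its hook lengths are at most $2s$, and $|\kappa|\ge s^2/2e$. By the hook formula, $\dim S^\kappa>d^{|\kappa|}$ for large $s$, and then $S^\kappa$ does not occur in $V^{\ot|\kappa|}$. Fix such an $s$. An $e$-regular $\nu$ with at least $s$ rows contains $\kappa$. By (H2), $S^\kappa$ occurs in the restriction of $D^\nu$. Hence $D^\nu$ does not occur in a tensor power of $V$. (For symmetric groups compare \cite{BK}.)

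By (H1), the $\ch P^\nu$ for which $\nu$ has more than $s$ rows span the kernel of the specialization of $\Omega$ to $s$ variables. So $\chi$ annihilates this kernel. Write
\[
H(t)=\exp\sum_{e\nmid j}p_jt^j/j=\sum\eta_it^i,\qquad \eta_i\in\Omega .
\]
In $s$ variables $z_i$, the product $H(t)\prod(1-z_it)$ is a series in $t^e$. Therefore the maximal minors of the matrix $(\eta_{i-j})$, where $e\nmid i$ and $0\le j\le s$, vanish in $s$ variables. They are then annihilated by $\chi$. This gives a nonzero $Q\in\mathbb Q[t]$ with $Q\cdot\chi(H)\in\mathbb Q[[t^e]]$. After dividing by its lowest term, we have $Q=\prod_{i=1}^a(1-z_it)$ with nonzero algebraic numbers $z_i$. Taking logarithms shows that $\chi(g)=g(z_1,\dots,z_a)$ for all $g\in\Omega$. Let $\phi(w)$ be the multiplicity of $w$ among the $z_i$. The function $\phi$ is Galois invariant.

\emph{Step 2: monotonicity.} Let $\zeta\neq1$ be a complex $e$-th root of unity. We claim that
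\begin{equation}\label{mono}
\phi(w)>\phi(\zeta w)\quad\Longrightarrow\quad\re w>\re\zeta w .
\end{equation}
Put $F=\sum_i\zeta^iF_i$. The numbers $\chi(F_ip_1^r)$ are nonnegative with sum $d^{r+1}$, so $|\chi(Fp_1^r)|\le d^{r+1}$. The bialternant formula gives, in $a$ variables,
\[
Fg=\zeta^{1-a}\sum_jz_j\prod_{i\ne j}\frac{\zeta z_j-z_i}{z_j-z_i}\;g(z_1,\dots,\zeta z_j,\dots,z_a).
\]
Set $G(t)=\prod_i(\zeta t-z_i)/(t-z_i)$. Integrating over a large circle we obtain
\[
\chi(Fp_1^r)=\frac{\zeta^{1-a}}{\zeta-1}\cdot\frac1{2\pi i}\oint G(t)\bigl(d+(\zeta-1)t\bigr)^r\,dt .
\]
By continuity this holds also when some $z_i$ coincide. Hence $\sum_r\chi(Fp_1^r)u^{-r-1}$ is a nonzero multiple of $G\bigl((u-d)/(\zeta-1)\bigr)-G(\infty)$. The series converges for $|u|>d$, so every pole $w$ of $G$ satisfies $|d+(\zeta-1)w|\le d$. This forces $\re(\zeta-1)w<0$. As $G$ has a pole at $w$ whenever $\phi(w)>\phi(\zeta w)$, the claim follows.

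\emph{Step 3: Galois conjugation.} A coset $C$ of the group of $e$-th roots of unity is a regular $e$-gon. By \eqref{mono}, each level set $\{w\in C:\phi(w)\geq i\}$ consists of consecutive vertices. Galois conjugates of level sets are level sets. So a level set corresponds to an interval of $\mathbb Z/e$ which remains an interval after multiplication by any unit $u$.

Suppose its size $s$ satisfies $2\le s\le e-2$. Passing to the complement, we may assume $s\le e/2$. The interval $J=\{0,u,\dots,(s-1)u\}$ satisfies $|J\cap(J+u)|=s-1$, and this forces $u=\pm1$. Thus $\pm1$ are the only units, and $e$ is $4$ or $6$, contrary to \eqref{star}.

Consequently $\phi$ has on $C$ a unique expression as $\mathrm{const}+m_C\delta_w-n_C\delta_{w'}$ with $m_C,n_C\ge0$ and $w\neq w'$. If $m_C>0$, then $w$ is the only vertex with largest real part, so $|\arg w|<\pi/e$. If $n_C>0$, then likewise $|\arg(-w')|<\pi/e$. Let the $x_i$ be all the points $w$, with multiplicities $m_C$. Let the $y_j$ be all the points $-w'$, with multiplicities $n_C$. Then $\chi(p_j)=\sum x_i^j-\sum(-y_i)^j$ for $e\nmid j$. Applying $\chi$ to $\ch P^\nu$ gives the stated formula.

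Both lists are Galois stable. If $x_i/x_j$ or $y_i/y_j$ has order $M>1$, then all primitive $M$-th roots of unity have $|\arg|<2\pi/e\le 2\pi/3$. This leaves $M=4$ or $10$ with $e=3$, and $M=6$ with $e\le5$. In these cases $M\mid e\ell^a$ would require $e=4$, or $e=3$ and $\ell=2$. Both are excluded by \eqref{star}.
\end{proof}

From now on $m,n,x,y$ are as in the proposition, $U=U_{m|n}$, and $\Hb_r$ is the image of $\HH_r$ in $\End U^{\ot r}$. Every composition factor of $V^{\ot r}$ occurs in the Specht module of a hook partition, hence in $U^{\ot r}$. It is therefore an $\Hb_r$-module.

\subsection{A simple Specht module}\label{s:specht}

Call a hook partition $\mu$ \emph{aligned} if it contains the $m\times n$ rectangle and
\[
\mu_i+1-i\equiv0\quad(i\le m),\qquad j-1-\mu'_j\equiv0\quad(j\le n)\pmod e .
\]
The aligned partitions are exactly the hook partitions with one particular $e$-core. To see this, consider the set $\{\mu_i+1-i: i\geq1\}$, whose complement in $\mathbb Z$ is $\{j-\mu'_j:j\geq1\}$. For a hook partition it contains $m_1\le m$ integers greater than $n-m$, and it omits $m_1-m+n$ integers not greater than $n-m$. Form the sum of the former residue classes minus the sum of the latter, in the group ring of $\mathbb Z/e$. This element counts the beads on the runners of the abacus, so knowing it is equivalent to knowing the core. It equals $m[0]-n[1]$ if and only if $\mu$ is aligned.

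If one aligned partition is obtained from another by adding $e$ nodes, then these nodes lie in a single one of the first $m$ rows or in a single one of the first $n$ columns.

\begin{lem}\label{specht}
For every $r\geq1$ there is an aligned partition $\la$, of some $N$, such that:
\begin{enumerate}
\item[\rm(a)] consecutive terms differ by at least $r$ in each of the decreasing sequences $\la_1,\dots,\la_m,n$ and $\la'_1,\dots,\la'_n,m$;
\item[\rm(b)] $S^\la$ is simple and is not a composition factor of $S^\mu$ for any other hook partition $\mu$;
\item[\rm(c)] $s_\la(x|y)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $M_2=e\ell^{a_2}>r+e$, and $B\equiv n-m-1\pmod e$ with $r\le B<M_2$. Let $\beta$ have the $n$ columns $\beta'_j=B+(n-j)(M_2-1)$. Next choose $M_1=e\ell^{a_1}>|\beta|+r+e$, and $A\equiv m-n-1\pmod e$ with $|\beta|+r\le A<M_1$. Let $\alpha$ have the $m$ rows $\alpha_i=n+A+(m-i)(M_1-1)$. The partition $\la$ with $\la^+=\alpha$ and $\la^-=\beta$ is aligned and satisfies (a).

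By \eqref{factor}, $s_\la(x|y)$ is the product of a monomial, the factors $x_i+y_j$, and the polynomials $(x_i^{M_1}-x_j^{M_1})/(x_i-x_j)$ and $(y_i^{M_2}-y_j^{M_2})/(y_i-y_j)$. None of these vanishes, by Proposition \ref{character}. This proves (c).

The hook lengths in the rectangle are congruent to $-1$ modulo $e$. In a column to the right of the rectangle they are $h,h+M_1,h+2M_1,\dots$ with $0<h<M_1$. The rows below the rectangle behave in the same way with $M_2$. By (H4) the modules $S^\la$, $S^\beta$ and $S^{\beta'}$ are simple. Write $S^\beta=D^{\bar\beta}$. By (H6) applied to $\beta'$, and by (H1), this module occurs in no other Specht module whose partition has at most $n$ columns. The partition $\nu$ with $\nu^+=\alpha$ and $\nu^-=\bar\beta$ is $e$-regular, and (H5) gives $S^\la=D^\nu$.

Let $\mu$ be a hook partition with $[S^\mu:D^\nu]\ne0$. Then $\mu$ is aligned, and $|\mu^+|\le|\alpha|$ by dominance. Let $\alpha^0$ be the smallest upper part that an aligned partition can have, and write $|\alpha|=|\alpha^0|+se$. Then $\la$ has a standard tableau whose residue sequence ends with $s$ copies of $(0,1,\dots,e-1)$. By (H2), $\mu$ has a standard tableau with the same residue sequence. Removing its last nodes $e$ at a time, $s$ times, we pass through aligned partitions. At each step the $e$ nodes lie in a row, since in a column the last residue would be $1\neq e-1$. Hence $|\mu^+|\geq|\alpha^0|+se=|\alpha|$. Now (H5) applies, and together with (H6) it gives $\mu^+=\alpha$ and $\mu^-=\beta$.
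\end{proof}

\subsection{Restrictions of simple modules}\label{s:restr}

Fix $r$ and $\la$ as in Lemma \ref{specht}. Let $f\in\HH_N$ be a primitive idempotent with $fS^\la\ne0$. For an $\HH_{N+r}$-module $Z$, the space $fZ$ is an $\HH_r$-module through the last $r$ strands.

\begin{pro}\label{restriction}
The algebra $\End_k S^\la$ is a direct factor of $\Hb_N$. For every $\Hb_{N+r}$-module $Z$ we have
\[
fZ\in\add\bigl(S^\la|_{\HH_r}\bigr)=\add U^{\ot r}.
\]
\end{pro}

\begin{proof}
Take an idempotent of $\HH_N$ which acts as $1$ on $S^\la$ and as $0$ on the other simple modules. By Lemma \ref{specht}(b), its lift acts as $1$ on $S_K^\la$ and as $0$ on the other constituents of $U_K^{\ot N}$. In the image of the Hecke algebra on $U_\OO^{\ot N}$ it is therefore central, and it cuts out a factor of rank $(\dim S^\la)^2$. Reduction modulo $h$ gives the first assertion.

Put $Y=\Hb_Nf\cong S^\la$, $Y^*=f\Hb_N$ and $L=fU^{\ot N}$. Then $Y\ot L$ is a direct summand of $U^{\ot N}$. Let $\HH_r$ act on $Y$ and $Y^*$ through the strands $N-r+1,\dots,N$. Let $c$ interchange these strands with the next $r$. Consider
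\[
\Psi:\ \mathcal Q=Y^*\ot_{\HH_{N-r}}Y\longrightarrow\mathcal B=f\Hb_{N+r}f,\qquad a\ot b\longmapsto acb .
\]
This is a map of $\HH_r$-bimodules, where the left action on $\mathcal Q$ comes from $Y$ and the right action from $Y^*$. We show that it is bijective.

Suppose that $\Psi(\xi)=0$, where $\xi=\sum a_s\ot b_s$. For $u\in L$ and $\varphi\in L^*$ put
\[
\eta_{u,\varphi}=\sum_s b_s\,u\varphi\,a_s\in\End U^{\ot N},
\]
where $u\varphi$ is the rank one operator on $L$. The matrix coefficient $(\varphi\ot1)\Psi(\xi)(u\ot1)$ equals $\Theta$ applied to the partial trace of $\eta_{u,\varphi}$ over the first $N-r$ factors. By Lemma \ref{closed} this partial trace vanishes. Since $g\eta_{u,\varphi}=\eta_{gu,\varphi}$ for $g\in A_N$, we get
\[
\tr\bigl((1\ot v)\,g\,\eta_{u,\varphi}\bigr)=0\qquad(v\in\End U^{\ot r},\ g\in A_N).
\]
By Lemma \ref{pbw}, $\eta_{u,\varphi}$ is then orthogonal to all of $\End_{\HH_{N-r}}(U^{\ot N})$. Test it against $z\ot1_L$, extended by zero, where $z\in\End_{\HH_{N-r}}(Y)=\mathcal Q^*$. The result is $\varphi(u)\langle z,\xi\rangle=0$. Hence $\xi=0$.

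Next compare dimensions, using the branching rule over $K$. By Lemma \ref{specht}(a), the hook partitions $\mu\supset\la$ with $|\mu/\la|=r$ correspond to the $\gamma\in\mathbb N^{m+n}$ with $|\gamma|=r$. The skew shape $\mu/\la$ has $r!/\gamma!$ standard tableaux, where $\gamma!=\prod\gamma_i!$. The same holds for the partitions obtained by removing $r$ nodes from $\la$. The lift of $f$ has rank one on $S^\la_K$ and kills the other constituents of $U_K^{\ot N}$. Under reduction modulo $h$, the image of an algebra can only become smaller and a commutant can only become larger. So
\[
\dim\mathcal B\le\sum_\gamma(r!/\gamma!)^2\le\dim\End_{\HH_{N-r}}(Y)=\dim\mathcal Q ,
\]
and $\Psi$ is bijective.

The surjection $Y^*\ot Y\to\mathcal Q$ is a direct summand of the surjection
\[
U^{*\ot N}\ot U^{\ot N}\longrightarrow U^{*\ot N}\ot_{\HH_{N-r}}U^{\ot N}.
\]
The latter is a surjection of vector spaces tensored with the bimodule $U^{*\ot r}\ot U^{\ot r}$, so it splits as a bimodule map. Therefore $\mathcal B$ is a bimodule summand of $Y^*\ot Y$.

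Now $fZ$ is a $\mathcal B$-module. As an $\HH_r$-module it is thus a direct summand of $\mathcal B\ot_{\HH_r}fZ$, and hence of $Y\ot(Y^*\ot_{\HH_r}fZ)$. This gives $fZ\in\add(Y|_{\HH_r})$. Taking $Z=U^{\ot N+r}$ shows that $U^{\ot r}\in\add(Y|_{\HH_r})$. The opposite inclusion holds because $Y$ is a summand of $U^{\ot N}$.
\end{proof}

\subsection{The tensor powers}\label{s:powers}

The space $X=fV^{\ot N}$ has dimension $s_\la(x|y)\ne0$. A composition series of $V^{\ot N+r}$ induces a filtration of the $\HH_r$-module
\begin{equation}\label{filtration}
fV^{\ot N+r}=X\ot V^{\ot r}.
\end{equation}
By Proposition \ref{restriction}, its layers $fD$ belong to $\add U^{\ot r}$.

\begin{lem}\label{three}
For $r\geq3$ this filtration splits over $\HH_3$.
\end{lem}

\begin{proof}
If $e>3$, then $\HH_3$ is semisimple. So let $e=3$. Then $q^3=1$, and $\operatorname{char}k\ne2$ by \eqref{star}. The algebra $\HH_2$ is semisimple. The trivial and sign modules of $\HH_3$ are not projective. We denote them by $+$ and $-$, and put $g_+=(T_1+1)/(q+1)$ and $g_-=1-g_+$.

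\emph{Step 1: a block projection.} Take first $r=3j$, with $j$ arbitrary, and consider $\HH_3^{\ot j}\subset\HH_r$. For $\tau\in\{+,-\}^j$ let $g_\tau=\bigotimes g_{\tau_s}$. Let $b_s\in\HH_{N+3s}$ be the block idempotent belonging to the core of $\la$, and put $b=b_1\cdots b_j$. It commutes with $f$ and with $\HH_3^{\ot j}$. Let $Z$ be an $\HH_{N+r}$-module. We need three facts.

(i) \emph{The module $(1-b)fZ$ is a direct sum of $\HH_3^{\ot j}$-modules, each projective over one of the $j$ factors.} Indeed, the $s$-th factor and the corresponding three Jucys--Murphy elements act on $b_1\cdots b_{s-1}(1-b_s)fZ$ through the affine Hecke algebra of rank three (degenerate if $q=1$). The three residues are never pairwise different there. It suffices to see that a simple affine module with such residues is induced from a proper parabolic subalgebra. For three equal residues this is Kato's theorem \cite{GV}, \cite[\S4.3]{Kl}. Suppose exactly two are equal. In rank two, a simple module with different residues is one-dimensional, because $e=3$. So our module is a quotient of a three-dimensional induced module. That module is simple, since a one-dimensional module has three different residues.

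(ii) \emph{If $Z$ is an $\Hb_{N+r}$-module, then $bfZ$ is a direct sum of one-dimensional $\HH_3^{\ot j}$-modules.} For a hook partition $\mu$, the space $bfS_K^\mu$ has a basis indexed by the chains of aligned partitions from $\la$ to $\mu$. Each step of a chain adds three nodes to a row or to a column. The corresponding factor $\HH_3$ acts on the basis vector by the trivial or the sign character, respectively. So the two generators of each factor act equally on $bfU_K^{\ot N+r}$, hence also on $bfZ$. They are diagonalizable, and (ii) follows.

(iii) \emph{The space $b\,g_{+\dots+}(X\ot V^{\ot 3j})$ has dimension $p_3(x)^j\dim X$. The same holds with $-$ and $y$.} By Proposition \ref{character}, this dimension is the sum of $s_\mu(x|y)$ over the chains in (ii) which use rows only. By \eqref{factor} and the bialternant formula, each step multiplies the sum by $p_3(x)$. Columns are treated alike. In particular, $p_3(x)$ and $p_3(y)$ are nonnegative.

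\emph{Step 2: a sign obstruction.} Let $I\subset\{1,\dots,j\}$ with $|I|>mn$. Let $\tau$ be constant on $I$, and let $\tau'$ differ from $\tau$ exactly on $I$. Put $\theta=\bigotimes\theta_s$, where $\theta_s=g_{\tau'_s}T_2g_{\tau_s}$ for $s\in I$ and $\theta_s=g_{\tau_s}$ otherwise. We claim that $\theta b$ annihilates $X\ot V^{\ot3j}$.

Let $c_s$ interchange the triples of strands $s$ and $s+1$. For $s<t$ in $I$ put
\[
c_{st}=c_s^{-1}\cdots c_{t-2}^{-1}\,c_{t-1}\,c_{t-2}\cdots c_s .
\]
Conjugation by $c_{st}$ interchanges the factors $s$ and $t$ of $\HH_3^{\ot j}$. So the operators $bc_{st}b$ act on the exact functors $G_\tau(Z)=bg_\tau fZ$ and $G_{\tau'}(Z)$, and $\theta:G_\tau(Z)\to G_{\tau'}(Z)$ intertwines them. It is enough to show that there is no nonzero intertwiner $G_\tau(D)\to G_{\tau'}(D')$ for composition factors $D,D'$ of $V^{\ot N+r}$.

For an $\HH_r$-module $M$, consider the largest $\HH_3^{\ot j}$-submodule and the largest quotient on which $\HH_3^{\ot j}$ acts by the character $\tau$. Let $\Phi_\tau(M)$ be the image of the former in the latter. (This is a form of the Brauer construction.) The functor $\Phi_\tau$ is additive, the $c_{st}$ act on it, and its dimension is the multiplicity of $\tau$ as a direct summand. By (i) and (ii), $\Phi_\tau(fD)=G_\tau(D)$, with $c_{st}$ acting as $bc_{st}b$. Since $fD$ and $fD'$ lie in $\add U^{\ot r}$, it remains to consider intertwiners $\Phi_\tau(U^{\ot r})\to\Phi_{\tau'}(U^{\ot r})$.

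The module $U^{\ot3}$ is the sum of the lines spanned by $w_a=u_a^{\ot3}$ and of projective weight spaces. So $\Phi_\tau(U^{\ot r})$ has the basis $w_{a_1}\ot\dots\ot w_{a_j}$, where $a_s\le m$ exactly when $\tau_s=+$. The interchange of two triples is a product of three maps $U^{\ot3}\ot U\to U\ot U^{\ot3}$. Each is $\HH_3$-linear in the moving triple and changes its weight by at most one letter. A matrix coefficient which turns $w_a$ into a different $w_{a'}$ therefore factors through a projective module, and so it is zero. By \eqref{standard} and $q^9=1$, the induced map is
\[
w_a\ot w_{a'}\mapsto w_{a'}\ot w_a\quad(a\neq a'),\qquad w_a\ot w_a\mapsto\va_a^9\,w_a\ot w_a .
\]
Thus $c_{st}$ is a monomial matrix on $\Phi_\tau(U^{\ot r})$, and it multiplies a basis vector with $a_s=a_t$ by the sign $\tau_s$.

Take basis vectors $(a_s)$ of $\Phi_\tau(U^{\ot r})$ and $(a'_s)$ of $\Phi_{\tau'}(U^{\ot r})$. As $|I|>mn$, there are $s<t$ in $I$ with $a_s=a_t$ and $a'_s=a'_t$. The corresponding matrix coefficient of an intertwiner equals its own negative, so it vanishes. This proves the claim.

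\emph{Step 3: counting.} By the Krull--Schmidt theorem, $b(X\ot V^{\ot3j})$ is a sum of modules $M_1\ot\dots\ot M_j$, where the $M_s$ are indecomposable summands of $V^{\ot3}$. If $\dim M_s>1$, then $T_1$ and $T_2$ do not commute on $M_s$. So one of $g_-T_2g_+$ and $g_+T_2g_-$ is nonzero on it. By Step 2, at most $2mn$ of the $M_s$ have dimension greater than one. Let $v_\pm$ be the multiplicity of $\pm$ as a direct summand of $V^{\ot3}$. Then (iii) gives
\[
p_3(x)^j\le\sum_{i\le2mn}\binom ji d^{3i}\,v_+^{\,j-i}.
\]
This inequality does not involve $\la$, and it holds for every $j$. Hence $p_3(x)\le v_+$. In the same way $p_3(y)\le v_-$.

Now let $r\geq3$ be arbitrary, and apply Step 1 with $j=1$ to the first three of the $r$ strands. The module $b(X\ot V^{\ot r})$ has dimension $(p_3(x)+p_3(y))\,d^{r-3}\dim X$. By (i), it accounts for all one-dimensional $\HH_3$-summands of $X\ot V^{\ot r}$, and their number is $(v_++v_-)\,d^{r-3}\dim X$. So it is semisimple. The idempotent $b$ respects the filtration, and the layers of the part belonging to $1-b$ are projective by (i). Thus both parts of the filtration split over $\HH_3$.
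\end{proof}

\begin{thm}\label{structure}
Assume \eqref{star} and $e<\infty$. For every Hecke operator on $V$ there are $m,n$ such that, for all $r$, the $\HH_r$-modules $V^{\ot r}$ and $U_{m|n}^{\ot r}$ have the same indecomposable direct summands, up to multiplicity. In particular the 1-dimensional source condition holds.
\end{thm}

\begin{proof}
The filtration of \eqref{filtration} splits over $\HH_r$. For $r\le2$ this follows from semisimplicity. For $r\geq3$ it follows from Lemmas \ref{three} and \ref{ext}, by induction on the number of layers. Since $X\neq0$, we get $V^{\ot r}\in\add U^{\ot r}$ for every $r$.

In particular $V^{\ot N}$ is an $\Hb_N$-module. Its composition factor $S^\la$ is then a direct summand, by Proposition \ref{restriction}. Restricting to $\HH_r$, we obtain $\add U^{\ot r}=\add(S^\la|_{\HH_r})\subset\add V^{\ot r}$.
\end{proof}

\subsection{The Koszul property}\label{s:koszul}

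\begin{thm}\label{koszul}
Let $k$ be any field and $q\in k$, $q\neq0,-1$.
\begin{enumerate}
\item[\rm(a)] If $(q^2+1)(q^2-q+1)\neq0$, then $S$, $\Lambda$ and $E$ are Koszul for every Hecke operator with parameter $q$. So is $E(V',V)$ for every pair of such operators.
\item[\rm(b)] If $(q^2+1)(q^2-q+1)=0$, there is a Hecke operator with parameter $q$, on a space of dimension $3$ or $4$, for which none of $S$, $\Lambda$, $E$ is Koszul.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Fix $r$. Both $V^{\ot r}$ and $V'^{\ot r}$ lie in $\add U^{\ot r}$ for a sufficiently large standard $U$. For $e<\infty$ this is Theorem \ref{structure}. For $e=\infty$ it holds because $U_{r|0}^{\ot r}$ has the regular module as a summand. By Section \ref{s:bialg}, the collection of subspaces for $E(V',V)$ in degree $r$ is a direct summand of a sum of copies of the collection for $E(U)$. The latter is distributive by Lemma \ref{pbw}, hence so is the former. (One may also combine Theorem \ref{structure} with \cite[Theorem 6.2]{Sk1}.)

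(b) We use the Gaussian operators of Goldschmidt and Jones \cite{GJ}; for $q^2=-1$ compare \cite[\S3]{Sk1}. Put $(d,\omega)=(2,-1)$ if $q^2+1=0$, and $(d,\omega)=(3,-q)$ otherwise. As $q\neq-1$, the integer $d$ is invertible in $k$ and $\omega$ has order $d$. Moreover $(1+q)^2=dq$.

Let $W$ have a basis $w_i$, $i\in\mathbb Z/d$. Define
\[
u(w_i\ot w_j)=\omega^jw_{i+1}\ot w_j,\qquad P=\frac1d\sum_{i=0}^{d-1}u^i .
\]
Then $u^d=1$ and $u_1u_2=\omega u_2u_1$. So $P$ is an idempotent of rank $d$, with $P_1P_2P_1=P_1/d$ and $P_2P_1P_2=P_2/d$. Since $1/d=q/(1+q)^2$, the operator $R=q-(1+q)P$ is a Hecke operator.

No nonzero vector or covector is fixed by both $u_1$ and $u_2$. Hence $\Lambda$ and $S^!$ both have the Poincar\'e series $1+dt+dt^2$. The series $1/(1-dt+dt^2)$ has a negative coefficient: $-4$ at $t^4$ for $d=2$, and $-27$ at $t^6$ for $d=3$. So neither $\Lambda$ nor $S$ is Koszul for $W$.

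Finally form the Hecke sum $V=W\oplus kv$, on which $R$ is extended by
\[
R(v\ot v)=q\,v\ot v,\quad R(w\ot v)=v\ot w,\quad R(v\ot w)=q\,w\ot v+(q-1)\,v\ot w
\]
for $w\in W$. Both $W^{\ot r}$ and the trivial module are summands of $V^{\ot r}$. So each of the three algebras of $V$ has, in some degree, a non-distributive collection of $W$ as a direct summand of its own collection.
\end{proof}

\subsection{The Poincar\'e series}\label{s:poincare}

The next formula is due to Hai \cite{H1,H3} in the semisimple case, and to Skryabin \cite[\S5]{Sk2} under the source condition. We include the short deduction.

\begin{thm}\label{poincare}
Let $k$ be any field, let $q\ne0,-1$, and assume \eqref{star}. For a Hecke operator with parameter $q$ write $P_S'(t)/P_S(t)=\sum_{j\ge0}a_jt^j$. Then
\[
P_E(t)=\exp\int_0^t\sum_{j\geq0}a_j^2\,u^j\,du .
\]
For $E(V',V)$ the same formula holds with $a_ja'_j$ in place of $a_j^2$.
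\end{thm}

\begin{proof}
By \eqref{mackey}, $\End_{\HH_r}(U^{\ot r})$ has the same dimension over $k$ and over $K$. So all endomorphisms of $U^{\ot r}$ lift to $\OO$. Hence the modules of $\add U^{\ot r}$ lift to $\OO$, and lifting preserves the dimensions of the spaces of homomorphisms between them. Take $U$ large. Let $\sigma_r$ be the symmetric function which corresponds over $K$ to the lift of $V^{\ot r}$. For a partition $\mu$ of $r$, the permutation module $M^\mu$ gives
\[
\langle\sigma_r,h_\mu\rangle=\dim\Hom_{\HH_r}(V^{\ot r},M^\mu)=\prod_i\dim S_{\mu_i}.
\]
In variables $z_i$ we therefore have
\begin{equation}\label{sigma}
\sum_r\sigma_r=\prod_iP_S(z_i)=\exp\sum_{j\ge1}a_{j-1}p_j/j .
\end{equation}
Now $\dim E(V',V)_r=\langle\sigma_r,\sigma'_r\rangle$. The orthogonality of the power sums gives $P_{E(V',V)}(t)=\exp\sum_{j\geq1}a_{j-1}a'_{j-1}t^j/j$.
\end{proof}

Two further theorems of Skryabin now apply without restriction on $R$. By \cite[Theorem 3.8]{Sk2}, the source condition implies that $P_S$ is rational, with negative zeros and positive poles. By \cite[Theorem 7.2]{Sk1}, two Hecke operators whose tensor powers have the same indecomposable summands have matrix bialgebras with braided monoidally equivalent categories of comodules.

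\begin{cor}
Under the hypotheses of Theorem \ref{poincare}, there are positive real numbers $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_n$ with
\[
P_S(t)=\frac{\prod_j(1+\beta_jt)}{\prod_i(1-\alpha_it)},\qquad
P_E(t)=\frac{\prod_{i,j}(1+\alpha_i\beta_jt)^2}{\prod_{i,i'}(1-\alpha_i\alpha_{i'}t)\,\prod_{j,j'}(1-\beta_j\beta_{j'}t)} .
\]
The category of $E$-comodules is braided monoidally equivalent to the category of $E(U_{m|n})$-comodules. It thus depends only on $q$ and on the numbers of poles and zeros of $P_S$.
\end{cor}

\begin{proof}
The first formula is Skryabin's, and the second follows from it by Theorem \ref{poincare}. By \eqref{sigma}, $\sigma_r=\sum_\mu s_\mu(\alpha|\beta)s_\mu$. Since $\alpha$ and $\beta$ are positive, the coefficient $s_\mu(\alpha|\beta)$ is nonzero exactly when $\mu_{m+1}\le n$. For $e=\infty$ this says that $\add V^{\ot r}=\add U_{m|n}^{\ot r}$. For $e<\infty$ it shows that the pair $(m,n)$ is the one in Theorem \ref{structure}, because there the lifts of $V^{\ot r}$ and $U^{\ot r}$ have the same constituents over $K$. In both cases \cite[Theorem 7.2]{Sk1} gives the equivalence.
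\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BK} A. Baranov, A. Kleshchev, Maximal ideals of modular group algebras of the finitary symmetric and alternating groups, \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{BEO} D. Benson, P. Etingof, V. Ostrik, New incompressible symmetric tensor categories in positive characteristic, \emph{Duke Math. J.} 172 (2023).
\bibitem{Da} A. Davydov, Totally positive sequences and $R$-matrix quadratic algebras, \emph{J. Math. Sci.} 100 (2000).
\bibitem{DJ} R. Dipper, G. James, Representations of Hecke algebras of general linear groups, \emph{Proc. London Math. Soc.} 52 (1986).
\bibitem{Do} S. Donkin, \emph{The $q$-Schur Algebra}, Cambridge University Press, 1998.
\bibitem{FRT} L. Faddeev, N. Reshetikhin, L. Takhtajan, Quantization of Lie groups and Lie algebras, \emph{Leningrad Math. J.} 1 (1990).
\bibitem{Fa} M. Fayers, Irreducible Specht modules for Hecke algebras of type A, \emph{Adv. Math.} 193 (2005).
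\bibitem{GJ} D. Goldschmidt, V. Jones, Metaplectic link invariants, \emph{Geom. Dedicata} 31 (1989).
\bibitem{GV} I. Grojnowski, M. Vazirani, Strong multiplicity one theorems for affine Hecke algebras of type A, \emph{Transform. Groups} 6 (2001).
\bibitem{Gu} D. Gurevich, Algebraic aspects of the quantum Yang--Baxter equation, \emph{Leningrad Math. J.} 2 (1991).
\bibitem{H1} Phung Ho Hai, Koszul property and Poincar\'e series of matrix bialgebras of type $A_n$, \emph{J. Algebra} 192 (1997), 734--748.
\bibitem{H2} Phung Ho Hai, Poincar\'e series of quantum spaces associated to Hecke operators, \emph{Acta Math. Vietnam.} 24 (1999).
\bibitem{H3} Phung Ho Hai, Realizations of quantum hom-spaces, invariant theory, and quantum determinantal ideals, \emph{J. Algebra} 248 (2002).
\bibitem{H4} Phung Ho Hai, On the representation categories of matrix quantum groups of type A, \emph{Vietnam J. Math.} 33 (2005).
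\bibitem{JLM} G. James, S. Lyle, A. Mathas, Rouquier blocks, \emph{Math. Z.} 252 (2006).
\bibitem{Kl} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.
\bibitem{LLT} A. Lascoux, B. Leclerc, J.-Y. Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} 181 (1996).
\bibitem{Le} G. Lechner, The classification problem for unitary R-matrices with two eigenvalues, arXiv:2603.20158.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Man} Yu. I. Manin, \emph{Quantum Groups and Non-commutative Geometry}, CRM, Montr\'eal, 1988.
\bibitem{Mat} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, Amer. Math. Soc., 1999.
\bibitem{PP} A. Polishchuk, L. Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.
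\bibitem{Sk1} S. Skryabin, On the graded algebras associated with Hecke symmetries, \emph{J. Noncommut. Geom.} 14 (2020); arXiv:1903.06363.
\bibitem{Sk2} S. Skryabin, On the graded algebras associated with Hecke symmetries, II. The Hilbert series, \emph{J. Algebraic Combin.} 56 (2022); arXiv:1903.09128.
\end{thebibliography}

\end{document}
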